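\documentclass[11pt, a4paper, reqno]{article}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\VCSPs}{VCSP_s}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\mnrt}{Mn}
\DeclareMathOperator{\mjrt}{Mj}
\DeclareMathOperator{\sub}{sub}
\newcommand{\mm}[1]{\langle #1 \rangle}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qn}{\mathbb{Q}_{\geq 0}}
\newcommand{\reduces}{\leq_{p}}
\newcommand{\CD}{\mathcal{C}_D}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the dichotomy for\\ Boolean surjective general-valued CSPs}
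\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean surjective valued constraint satisfaction problem asks to minimise a
sum of $(\Q\cup\{\infty\})$-valued functions of bounded arity over the $0/1$
assignments that are not constant. Fulla, Uppman, and \v{Z}ivn\'y proved that,
for every set of allowed functions, this problem is either solvable in
polynomial time or NP-hard, and they described the borderline. We give a short
proof of their theorem in its full generality.

The difficult tractable case is that of EDS languages, which was originally
solved through a generalisation of the Min-Cut problem. We show that ordinary
cuts suffice. After a root has been attached greedily to a graph built from the
instance, the optimal solutions are near-minimum cuts, and these can be listed
by classical algorithms. For hardness, a single gadget deals with every case
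except that of linear relations, where the Minimum Distance problem appears.
\end{abstract}

\section{Introduction}

An instance of the \emph{valued constraint satisfaction problem} (VCSP) on the
Boolean domain $D=\{0,1\}$ consists of a finite set $V$ of variables and a
function
\begin{equation}
\phi=\sum_{i=1}^q w_i\cdot\gamma_i(\tup{x}_i)\,,
\end{equation}
which is to be minimised over all assignments $V\to D$. Each summand is a
\emph{constraint}. It has a \emph{weight} $w_i\in\Qn$, a \emph{weighted relation}
$\gamma_i:D^{r_i}\to\Q\cup\{\infty\}$, and a \emph{scope} $\tup{x}_i\in V^{r_i}$,
in which variables may repeat. Requiring all $\gamma_i$ to come from a fixed set
$\Gamma$, called a \emph{language}, gives the problem $\VCSP(\Gamma)$. In the
\emph{surjective} problem $\VCSPs(\Gamma)$, the two constant assignments are
forbidden.

Two examples show the effect of this small change. If the only weighted relation
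charges $1$ for $x\neq y$ and nothing for $x=y$, we obtain the global Min-Cut
problem, which is solvable in polynomial time. If we may impose equations
$x\oplus y=z$ and charge for each variable labelled $1$, we can ask for the
minimum distance of a binary linear code, which is NP-hard~\cite{Vardy}. Without
surjectivity, the all-zero assignment would be optimal in both examples.

Cohen, Cooper, Jeavons, and Krokhin~\cite{CCJK} showed that $\VCSP(\Gamma)$ is
NP-hard unless $\Gamma$ belongs to one of eight tractable classes. Six of the
classes allow variables to be pinned to labels, and so they remain tractable in
the surjective setting. In the other two, a constant assignment is always
optimal. Fulla, Uppman, and \v{Z}ivn\'y~\cite{FUZ} found that the only further
reason for tractability inside these two classes is a condition that they call
EDS. If an assignment is viewed as the set of variables labelled $1$, and the
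empty set costs $0$, the condition says that the cost of $X\setminus Y$ is at
most a constant times the sum of the costs of $X$ and $Y$.

\subsection*{Contributions}

\paragraph{Complexity classification}
We give a new proof of the main theorem of~\cite{FUZ}, stated below as
Theorem~\ref{thmMain}. It covers infinite values and infinite languages of
bounded arity, and the algorithm is deterministic. We rely on three outside
results, all of which are used in~\cite{FUZ} too: the classification
of~\cite{CCJK}, the hardness of Minimum Distance, and the enumeration of
near-minimum cuts of a graph.

\paragraph{Tractability}
The original proof approximates an EDS instance by the sum of a cut function and
a superadditive function. It counts the optimal solutions of this generalised
Min-Cut problem through the structure of minimum cuts, and then counts the
near-optimal ones by an induction on both the size of the graph and the
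approximation ratio. We need none of these steps.

Let $\lambda$ be the optimal value and $\tau$ a small constant fraction of
$\lambda$. We associate a graph with the instance and add a root to it. While
some cut has weight below $\tau$, we join the root to a vertex on the far side
of that cut by an edge of weight $\tau$. An optimal solution can contain only
boundedly many neighbours of the root, because otherwise it could be broken into
pieces one of which costs less than $\lambda$. It is therefore a cut of weight
$O(\tau)$ in a graph whose minimum cut is at least $\tau$. We do not optimise
the exponent of the running time, which is larger than the one in~\cite{FUZ}.

\paragraph{Hardness}
The original proof invokes the classification of surjective decision
CSPs~\cite{CH}, distinguishes cases according to five polymorphisms, and
extracts particular relations in each case. We ask one question: are all
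relations that the language can enforce closed under $\oplus$? If not, one
gadget simulates both constants. If so, we reduce from Minimum Distance.

\subsection*{Related work}

The classification in~\cite{FUZ} builds on those of Creignou and
H\'ebrard~\cite{CH} for $\{0,\infty\}$-valued languages and of
Uppman~\cite{Uppman} for $\{0,1\}$-valued languages. Matl and
\v{Z}ivn\'y~\cite{MZ} extended EDS to larger domains, using the generalised
Min-Cut algorithm of~\cite{FUZ} as a subroutine.

We keep several ideas from~\cite{FUZ} and prove them again here.\footnote{Numbered
references to~\cite{FUZ} follow the arXiv version.} Our
Lemmas~\ref{lmEnforce} and~\ref{lmRound} correspond to their Lemmas~38 and~39,
and our encoding of linear codes is adapted from their Lemma~46. Our edge
weights are those of their Theorem~67, up to scaling, and Lemma~\ref{lmLocal} is
a condensed form of their Lemma~66, for which they point to a technique
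of~\cite{DDSSS}.

Two other ingredients have a history. Attaching a new vertex so as to repair all
light cuts is a standard step in edge-connectivity augmentation~\cite{Frank}.
Writing the table of a polymorphism as a set of variables is the indicator
construction of Jeavons, Cohen, and Gyssens~\cite{JCG}. Chen~\cite{Chen14,Chen20}
brought this construction to surjective CSPs, and used it to reprove the
hardness results of~\cite{CH}. Zhuk~\cite{Zhuk} used tables of binary operations
with a common diagonal, as we do, in his proof that the No-Rainbow problem is
NP-hard. To our knowledge, the observation that a greedy augmentation turns the
optimal solutions into near-minimum cuts (Theorem~\ref{thmRoot}) is new, as is
the two-case form of the hardness proof.

\section{Preliminaries}

\subsection{Weighted relations and VCSPs}

As in~\cite{FUZ}, languages have bounded arity, the weighted relations of an
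instance are given by their tables, and $0\cdot\infty=\infty$. An assignment is
\emph{feasible} if its value is finite. To solve an instance means to find an
allowed feasible assignment of least value, or to report that none exists. A
language $\Gamma$ is \emph{globally s-tractable} if $\VCSPs(\Gamma)$ is solvable
in polynomial time, and \emph{globally s-intractable} if $\VCSPs(\Gamma)$ is
NP-hard. The symbol $\reduces$ stands for polynomial-time Turing reducibility.

For a weighted relation $\gamma$, let $\Feas(\gamma)$ be the set of tuples of
finite value and $\Opt(\gamma)$ the set of those among them of least value. A
relation is identified with the weighted relation that is $0$ on it and $\infty$
elsewhere. The two \emph{constants} are the unary relations $\{0\}$ and $\{1\}$,
and $\CD$ is the language consisting of them. We write $\tup{0}$ and $\tup{1}$
for the constant tuples of any length.

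\begin{remark}\label{remAccess}
A reduction to $\VCSPs(\Gamma)$ has to write down tables from $\Gamma$, so it
needs some access to $\Gamma$ when this is an arbitrary infinite set. We follow
the convention implicit in~\cite[Lemma~38]{FUZ}: the reduction may select a
member of $\Gamma$ with a prescribed gap between its small and its large values.
This happens only in Lemma~\ref{lmEnforce}. For finite $\Gamma$, the selection
is a search of constant size and no convention is needed.
\end{remark}

\subsection{Polymorphisms and multimorphisms}

Operations on $D$ act on tuples coordinatewise. An operation is a
\emph{polymorphism} of a relation if the relation is closed under it. A list
$\mm{h_1,\dots,h_k}$ of $k$-ary operations is a \emph{multimorphism} of $\gamma$
if
\begin{equation}
\sum_{i=1}^k\gamma(h_i(\tup{a}_1,\dots,\tup{a}_k))\leq\sum_{i=1}^k\gamma(\tup{a}_i)
\qquad\text{for all }\tup{a}_1,\dots,\tup{a}_k\in\Feas(\gamma)\,.
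\end{equation}
A language \emph{admits} a multimorphism if all of its members have it.

We use the constant unary operations $c_0$ and $c_1$, negation $\neg$, the binary
operations $\min$, $\max$, $\oplus$ (addition modulo $2$) and
$\sub(x,y)=\min(x,\neg y)$, the ternary majority operation $\mjrt$, and
$\mnrt(x,y,z)=x\oplus y\oplus z$. The language $\neg(\Gamma)$ arises from
$\Gamma$ by exchanging the two labels, and clearly has the same complexity.

\subsection{Boolean VCSPs, codes, and cuts}

We refer to the following as the \emph{six multimorphisms}:
\begin{gather*}
\mm{\min,\min},\qquad \mm{\max,\max},\qquad \mm{\min,\max},\\
\mm{\mnrt,\mnrt,\mnrt},\qquad \mm{\mjrt,\mjrt,\mjrt},\qquad \mm{\mjrt,\mjrt,\mnrt}.
\end{gather*}
The language $\CD$ admits all six, and admits neither $\mm{c_0}$ nor $\mm{c_1}$.

\begin{theorem}[{\cite[Theorem~7.1]{CCJK}}]\label{thmCCJK}
If a Boolean language $\Gamma$ admits $\mm{c_0}$, $\mm{c_1}$, or one of the six
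multimorphisms, then $\VCSP(\Gamma)$ is solvable in polynomial
time.\footnote{Tractability is phrased in~\cite{CCJK} in terms of finite subsets
of $\Gamma$. The algorithms given there do not depend on the subset, as is also
noted in~\cite[Remark~15]{FUZ}.} Otherwise, $\VCSP(\Gamma')$ is NP-hard for some
finite $\Gamma'\subseteq\Gamma$.
\end{theorem}

\begin{theorem}[\cite{Vardy}]\label{thmVardy}
The following \emph{Minimum Distance} problem is NP-hard: given a matrix $H$
over the two-element field, find a non-zero vector $\tup{x}$ with
$H\tup{x}=\tup{0}$ that has as few ones as possible.
\end{theorem}

A \emph{cut} of a graph is a partition of its vertices into two non-empty sides.
Its weight is the total weight of the edges between the sides.

\begin{theorem}[\cite{Karger,VY}]\label{thmCuts}
Fix an integer $K\geq1$. Suppose that every cut of an $n$-vertex graph with edge
weights in $\Qn$ has weight at least $\tau>0$. Then there are $O(n^{2K})$ cuts
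of weight at most $K\tau$, and they can be listed in deterministic polynomial
time.
\end{theorem}

The bound is due to Karger~\cite{Karger}. Vazirani and Yannakakis~\cite{VY} list
the cuts of any graph in order of increasing weight with polynomial delay. In
particular, a minimum cut can be found in polynomial time.

\section{Results}

\begin{definition}[\cite{FUZ}]\label{defEDS}
Let $\alpha\geq1$. A weighted relation $\gamma$ is \emph{$\alpha$-EDS} if all
$\tup{a},\tup{b}\in\Feas(\gamma)$ satisfy $\gamma(\tup{0})<\infty$ and
\begin{equation}\label{eqEDS}
\gamma(\sub(\tup{a},\tup{b}))-\gamma(\tup{0})\leq
\alpha\cdot\bigl(\gamma(\tup{a})+\gamma(\tup{b})-2\gamma(\tup{0})\bigr)\,.
\end{equation}
A language is \emph{EDS} if its members are $\alpha$-EDS for a common $\alpha$.
\end{definition}

Taking $\tup{a}=\tup{b}$ in~\eqref{eqEDS} shows that an EDS language admits
$\mm{c_0}$. We call a language \emph{normalised} if each member $\gamma$ is
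non-negative and has $\gamma(\tup{0})=0$. Any language admitting $\mm{c_0}$ can
be normalised by subtracting $\gamma(\tup{0})$ from each $\gamma$, after
discarding the members that are identically $\infty$ (an instance using one of
them has no feasible assignment). This affects neither the complexity, nor the
multimorphisms, nor the EDS property.

\begin{theorem}[{\cite[Theorem~19]{FUZ}}]\label{thmMain}
Let $\Gamma$ be a Boolean $(\Q\cup\{\infty\})$-valued language. If $\Gamma$ or
$\neg(\Gamma)$ is EDS, or if $\Gamma$ admits one of the six multimorphisms, then
$\Gamma$ is globally s-tractable. In all other cases it is globally
s-intractable.
\end{theorem}

\begin{proof}
If $\Gamma$ admits one of the six multimorphisms, then so does $\Gamma\cup\CD$.
For each ordered pair of distinct variables, we pin the first to $0$ and the
second to $1$ and apply Theorem~\ref{thmCCJK}. The best assignment found is an
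optimal surjective one. If $\Gamma$ or $\neg(\Gamma)$ is EDS, we apply
Theorem~\ref{thmTractable} of Section~\ref{secTractable}. The remaining
languages are covered by Theorem~\ref{thmHard} of Section~\ref{secHard}.
\end{proof}

\section{Hardness proofs}\label{secHard}

In the definition and the four lemmas of this section, $\Gamma$ is a normalised
language. We first describe the relations that can be used as hard constraints.

\begin{definition}
An $m$-ary relation $\rho$ is \emph{enforceable} if, for every $N\geq1$, there
is a single constraint $\psi(x_1,\dots,x_m)=w\cdot\gamma(x_{i_1},\dots,x_{i_r})$,
with $w\in\Qn$ and $\gamma\in\Gamma$, such that $\psi\leq1$ on $\rho$ and
$\psi\geq N$ outside $\rho$.
\end{definition}

Every enforceable relation contains $\tup{0}$. For $\gamma\in\Gamma$, the
relation $\Feas(\gamma)$ is enforceable (take $w=0$), and so is $\Opt(\gamma)$
(take $w$ large).

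\begin{lemma}\label{lmEnforce}
If $\Delta$ is a finite set of enforceable relations, then
$\VCSPs(\Gamma\cup\Delta)\reduces\VCSPs(\Gamma)$.
\end{lemma}

\begin{proof}
Scale the given instance so that all finite values of its constraints are
integers. Let $M$ be the sum of these values, and $k$ the number of constraints
that use a relation from $\Delta$. Replace each of these $k$ constraints with
$\psi/(k+1)$, where $\psi$ enforces its relation with $N=(k+1)(M+1)$. The value
of a feasible assignment was an integer not exceeding $M$, and it grows by less
than $1$. An infeasible assignment now has value at least $M+1$. Hence, if the
given instance has a feasible surjective assignment, every optimum of the new
instance is an optimum of the given one.
\end{proof}

We identify a binary operation $f$ with its table
$(f(0,0),f(0,1),f(1,0),f(1,1))\in D^4$. The two projections are then
$\pi_1=(0,0,1,1)$ and $\pi_2=(0,1,0,1)$, and
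$\sub=(0,0,1,0)=\sub(\pi_1,\pi_2)$. For fixed tuples $\tup{a}$ and $\tup{b}$,
each coordinate of $f(\tup{a},\tup{b})$ is a fixed entry of the table. Thus
$\gamma(f(\tup{a},\tup{b}))$ is a single constraint on the four entries of $f$.

\begin{lemma}\label{lmRound}
If $\Gamma$ is not EDS, then some enforceable relation $\rho\subseteq D^4$
contains $\pi_1$ and $\pi_2$ but not $\sub$. In particular, $\rho$ is not closed
under $\sub$.
\end{lemma}

\begin{proof}
Let $N\geq2$ be an integer. Some $\gamma\in\Gamma$ is not $N^{16}$-EDS, so that
$\gamma(\sub(\tup{a},\tup{b}))>N^{16}(\gamma(\tup{a})+\gamma(\tup{b}))$ for some
$\tup{a},\tup{b}\in\Feas(\gamma)$. For a suitable $w>0$, the constraint
$\psi(f)=w\cdot\gamma(f(\tup{a},\tup{b}))$ satisfies
$\psi(\pi_1),\psi(\pi_2)\leq1$ and $\psi(\sub)>N^{16}$. As $\psi(\tup{0})=0$, it
takes at most $15$ positive values, and so it misses an interval
$(N^j,N^{j+1}]$ with $0\leq j\leq15$. The relation
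$\rho_N=\{f\mid\psi(f)\leq N^j\}$ contains $\pi_1$ and $\pi_2$ but not $\sub$.
The constraint $\psi/N^j$ is at most $1$ on $\rho_N$ and exceeds $N$ elsewhere.
Since $D^4$ has finitely many subsets, some $\rho$ equals $\rho_N$ for
infinitely many $N$, and this $\rho$ is enforceable.
\end{proof}

The next two lemmas treat the two cases of the proof. Given $\gamma$ and a tuple
$\tup{a}$, let $\gamma_{\tup{a}}(z,x)$ be the constraint that applies $\gamma$ to
$z$ at the zeros of $\tup{a}$ and to $x$ at the ones of $\tup{a}$. Thus
$\gamma_{\tup{a}}(0,1)=\gamma(\tup{a})$ and
$\gamma_{\tup{a}}(1,0)=\gamma(\neg\tup{a})$.

\begin{lemma}\label{lmConstants}
If $\Gamma$ is not EDS and some enforceable relation $\sigma$ is not closed
under $\oplus$, then $\VCSP(\Gamma\cup\CD)\reduces\VCSPs(\Gamma)$.
\end{lemma}

\begin{proof}
Take $\rho$ from Lemma~\ref{lmRound}, and let $P\subseteq D^4$ be the set of
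binary polymorphisms common to $\rho$ and $\sigma$. The condition $f\in P$ is
the conjunction of the constraints $\rho(f(\tup{a},\tup{b}))$ for
$\tup{a},\tup{b}\in\rho$ and $\sigma(f(\tup{a},\tup{b}))$ for
$\tup{a},\tup{b}\in\sigma$. By Lemma~\ref{lmEnforce}, we may use it in our
reduction.

We claim that every $f\in P$ with $f(0,0)=f(1,1)$ is constant. The non-constant
operations with $f(0,0)=f(1,1)=0$ are $\sub(x,y)$, $\sub(y,x)$, and $x\oplus y$,
and none of them is in $P$. If $f\in P$ is non-constant and $f(0,0)=f(1,1)=1$,
then $f(x,0)$ or $f(0,x)$ equals $\neg x$. Both $\rho$ and $\sigma$ contain
$\tup{0}$, so they are closed under $\neg$. Then $\neg f\in P$, which we have
just excluded. This proves the claim.

Consider an instance of $\VCSP(\Gamma\cup\CD)$. We may assume that no variable
is pinned to both labels. Introduce variables $z$ and $o$, substitute them for
the variables pinned to $0$ and to $1$ respectively, and delete the pins. The
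task is now to minimise a sum $\phi$ of constraints over $\Gamma$ subject to
$(z,o)=(0,1)$. For each variable $x$ other than $z$ and $o$, add a new variable
$x'$ and require
\begin{equation}\label{eqGadget}
(z,x,x',o)\in P\,.
\end{equation}
If $z=o$, the claim forces all variables to be equal. So every surjective
assignment satisfying~\eqref{eqGadget} has $z\neq o$. Conversely, every
assignment with $(z,o)=(0,1)$ extends to a surjective one
satisfying~\eqref{eqGadget}: put $x'=\neg x$, which makes $(z,x,x',o)$ a
projection.

It remains to deal with the possibility $(z,o)=(1,0)$. If
$\gamma(\neg\tup{a})=\gamma(\tup{a})$ for all $\gamma\in\Gamma$ and all
$\tup{a}$, we negate such an assignment, which does not change $\phi$.
Otherwise, fix $\gamma$ and $\tup{a}$ with $\gamma(\tup{a})<\gamma(\neg\tup{a})$.
Add the constraint $W\cdot\gamma_{\tup{a}}(z,o)$, with $W$ so large that
$W(\gamma(\neg\tup{a})-\gamma(\tup{a}))$ exceeds every finite value of $\phi$.
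If the given instance is feasible, every optimal surjective assignment now has
$(z,o)=(0,1)$, and it minimises $\phi$ under this condition.
\end{proof}

\begin{lemma}\label{lmLinear}
If $\Gamma$ is not EDS, does not admit $\mm{\mnrt,\mnrt,\mnrt}$, and every
enforceable relation is closed under $\oplus$, then $\VCSPs(\Gamma)$ is NP-hard.
\end{lemma}

\begin{proof}
All enforceable relations are now linear subspaces. If $\Gamma$ took only the
values $0$ and $\infty$, it would therefore admit $\mm{\mnrt,\mnrt,\mnrt}$. So we
can fix $\gamma\in\Gamma$ and $\tup{a}$ with $0<\gamma(\tup{a})<\infty$. Take
$\rho$ from Lemma~\ref{lmRound}. Its tuples that begin with $0$ form a subspace
of $\{0\}\times D^3$ containing $\pi_1$ and $\pi_2$ but not $\sub$. This subspace
must be the span of $\pi_1$ and $\pi_2$, which is
$\{(0,x,y,x\oplus y)\mid x,y\in D\}$.

We reduce from Minimum Distance, using $\rho$ and $\Opt(\gamma)$ by virtue of
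Lemma~\ref{lmEnforce}. Introduce a variable $z$ with the constraints
$\rho(z,z,z,z)$ and $\Opt(\gamma)(z,\dots,z)$, and write $\tilde{x}=x\oplus z$
for any variable $x$. These two constraints permit $z=0$ and possibly $z=1$. For
each permitted value of $z$ there is a rational $b_z>0$ such that
\begin{equation}\label{eqAnchor}
(z,x,y,t)\in\rho\iff\tilde{t}=\tilde{x}\oplus\tilde{y}\,,
\qquad\qquad
\gamma_{\tup{a}}(z,x)=b_z\cdot\tilde{x}\,.
\end{equation}
For $z=0$ this holds with $b_0=\gamma(\tup{a})$. If $z=1$ is permitted, then the
subspaces $\rho$, $\Opt(\gamma)$, and $\Feas(\gamma)$ contain $\tup{1}$, and so
they are closed under $\neg$. Hence $\gamma(\tup{1})=0$ and
$0<\gamma(\neg\tup{a})<\infty$, and~\eqref{eqAnchor} holds with
$b_1=\gamma(\neg\tup{a})$.

Given a matrix $H$ with $n$ columns, add variables $x_1,\dots,x_n$ and
constraints $\gamma_{\tup{a}}(z,x_j)$ for all $j$. For each non-zero row, with
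ones in columns $j_1,\dots,j_k$, add new variables $y_1,\dots,y_{k-1}$ and
impose $\rho(z,y_{l-1},x_{j_l},y_l)$ for $l=1,\dots,k$, where $y_0$ and $y_k$
both stand for $z$. By~\eqref{eqAnchor}, these constraints say that the
$\tilde{y}_l$ are the partial sums of
$\tilde{x}_{j_1}\oplus\dots\oplus\tilde{x}_{j_k}$ and that the whole sum is $0$.

Feasible assignments thus correspond to pairs consisting of a permitted value of
$z$ and a vector $\tilde{\tup{x}}$ with $H\tilde{\tup{x}}=\tup{0}$. Such an
assignment is constant exactly when $\tilde{\tup{x}}=\tup{0}$, and its value is
$b_z$ times the number of ones in $\tilde{\tup{x}}$. An optimal surjective
assignment therefore solves the Minimum Distance instance, which is NP-hard by
Theorem~\ref{thmVardy}.
\end{proof}

\begin{theorem}\label{thmHard}
If neither $\Gamma$ nor $\neg(\Gamma)$ is EDS and $\Gamma$ admits none of the
six multimorphisms, then $\VCSPs(\Gamma)$ is NP-hard.
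\end{theorem}

\begin{proof}
If $\Gamma$ admits neither $\mm{c_0}$ nor $\mm{c_1}$, then $\VCSP(\Gamma)$ is
NP-hard by Theorem~\ref{thmCCJK}, and it reduces to $\VCSPs(\Gamma)$ by the
addition of two unconstrained variables. Otherwise, since the hypotheses are
symmetric in the two labels, we may assume that $\Gamma$ admits $\mm{c_0}$ and
is normalised. By Theorem~\ref{thmCCJK}, $\VCSP(\Gamma\cup\CD)$ is NP-hard. Now
either Lemma~\ref{lmConstants} or Lemma~\ref{lmLinear} applies.
\end{proof}

\section{Tractability of EDS languages}\label{secTractable}

Let $\Gamma$ be a normalised EDS language. Fix positive integers $\alpha$ and
$r$ such that all its members are $\alpha$-EDS and have arity at most $r$, and
put
\begin{equation}
c=r\cdot(2\alpha)^{r+1}\,.
\end{equation}
Note that $c\geq r^2$. We define the graph of an instance in
Section~\ref{ssecGraph}, attach a root to it in Section~\ref{ssecRoot}, and give
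the algorithm in Section~\ref{ssecAlgorithm}.

\subsection{The graph of an instance}\label{ssecGraph}

Consider an instance of $\VCSPs(\Gamma)$ on a set $V$ of at least two variables.
We identify an assignment with the set of variables labelled $1$, and call
$X\subseteq V$ a \emph{solution} if $\emptyset\neq X\neq V$. The objective
function becomes $\phi=\sum_{i=1}^q\gamma_i$, where the set function $\gamma_i$
now denotes the whole $i$th constraint, weight included. Let $S_i$ be the set of
variables in its scope, so that $|S_i|\leq r$. Then $\gamma_i(\emptyset)=0$ and,
for all $X,Y\subseteq V$,
\begin{equation}\label{eqSets}
\gamma_i(X)=\gamma_i(X\cap S_i)\geq0\,,\qquad
\gamma_i(X\setminus Y)\leq\alpha\cdot\bigl(\gamma_i(X)+\gamma_i(Y)\bigr)\,.
\end{equation}

We may assume that all values are finite. Indeed, replace $\infty$ with a number
$M$ larger than the sum of all finite values in the tables of the $\gamma_i$.
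Feasible solutions keep their values, which are below $M$, and infeasible ones
get values of at least $M$. The inequality in~\eqref{eqSets} survives: it is
trivial if $\gamma_i(X)$ or $\gamma_i(Y)$ has become $M$, and otherwise all three
values were finite. Let $\lambda$ be the least value of a solution.

For distinct $u,v\in S_i$, let
\begin{equation}\label{eqWeights}
d_i(u,v)=\min\bigl\{\gamma_i(Z)\bigm| Z\subseteq S_i,\ |Z\cap\{u,v\}|=1\bigr\}
\end{equation}
be the least cost at which the $i$th constraint separates $u$ from $v$. For all
other pairs let $d_i(u,v)=0$. The graph $G$ has vertex set $V$, and it has an
edge $uv$ of weight $d(u,v)=\sum_i d_i(u,v)$ whenever this number is positive.
For disjoint sets $A$ and $B$ we write $d(A,B)=\sum_{u\in A,\,v\in B}d(u,v)$, and
likewise for $d_i$. Finally, $g(X)=d(X,V\setminus X)$ is the cut function of $G$.

The EDS property is used only to show that a piece of $X$ is cheap if $X$ is
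cheap and the piece is loosely attached to the rest of $X$.

\begin{lemma}\label{lmLocal}
For every $i$ and all $A\subseteq X\subseteq V$,
\begin{equation}
\gamma_i(A)\leq(2\alpha)^{r+1}\cdot\bigl(\gamma_i(X)+d_i(A,X\setminus A)\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
Intersecting $A$ and $X$ with $S_i$ changes neither side, so assume
$X\subseteq S_i$. Put $m=\gamma_i(X)+d_i(A,X\setminus A)$. By~\eqref{eqSets}, the
value of a difference of two sets is at most $2\alpha$ times the larger of their
values.

For $u\in A$ and $v\in X\setminus A$, let $Z$ attain the minimum
in~\eqref{eqWeights}, so that $\gamma_i(Z)\leq m$. One of the sets $Z$ and
$X\setminus Z$ contains $u$ but not $v$. Call it $Z_{uv}$, and note that
$\gamma_i(Z_{uv})\leq2\alpha m$. The set
$W_v=X\setminus\bigcup_{u\in A}Z_{uv}$ contains $v$ and is disjoint from $A$.
Hence $A=X\setminus\bigcup_{v\in X\setminus A}W_v$. Subtracting the sets in these
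two formulas one at a time, we get first
$\gamma_i(W_v)\leq(2\alpha)^{1+|A|}m$, and then
$\gamma_i(A)\leq(2\alpha)^{1+|A|+|X\setminus A|}m\leq(2\alpha)^{r+1}m$.
\end{proof}

\begin{lemma}\label{lmGlobal}
For every $X\subseteq V$ and all pairwise disjoint $A_1,\dots,A_k\subseteq X$,
\begin{align}
g(X)&\leq c\cdot\phi(X)\,,\label{eqCut}\\
\sum_{j=1}^k\phi(A_j)&\leq c\cdot\Bigl(\phi(X)+\sum_{j=1}^k d(A_j,X\setminus A_j)\Bigr)\,.
\label{eqPieces}
\end{align}
\end{lemma}

\begin{proof}
It suffices to prove both inequalities for each constraint and add them up. The
set $X$ separates at most $r^2\leq c$ pairs $u,v\in S_i$, and each of them has
$d_i(u,v)\leq\gamma_i(X)$. This gives~\eqref{eqCut}. At most $r$ of the sets
$A_j$ meet $S_i$, and the others have $\gamma_i(A_j)=0$. Applying
Lemma~\ref{lmLocal} to those that meet $S_i$ gives~\eqref{eqPieces}.
\end{proof}

\subsection{Attaching a root}\label{ssecRoot}

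By~\eqref{eqCut}, a good solution is a light cut of $G$. However, $G$ may have
exponentially many light cuts, and it need not even be connected. We repair this
as follows. Given $\tau>0$, add an isolated vertex $s$ to $G$, and repeat the
following step for $j=1,2,\dots$ as long as it applies.
\begin{quote}
If the current graph has a cut of weight less than $\tau$, let $Y_j\subseteq V$
be the side of that cut not containing $s$. Choose any $t_j\in Y_j$ and add an
edge $st_j$ of weight $\tau$.
\end{quote}
A set containing a neighbour of $s$ has a cut of weight at least $\tau$.
Therefore
\begin{equation}\label{eqGreedy}
g(Y_j)<\tau\,,\qquad t_j\in Y_j\,,\qquad t_1,\dots,t_{j-1}\notin Y_j\,.
\end{equation}
In particular, the vertices $t_j$ are distinct, so the process stops after at
most $|V|$ steps, each of which is one minimum cut computation. Let $G_\tau$ be
the final graph. All its cuts have weight at least $\tau$. We identify a cut of
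$G_\tau$ with its side $X$ not containing $s$; its weight is
\begin{equation}
g_\tau(X)=g(X)+\tau\cdot|\{j\mid t_j\in X\}|\,.
\end{equation}

\begin{theorem}\label{thmRoot}
Suppose that $\lambda>0$ and $\lambda/(8c)\leq\tau\leq\lambda/(4c)$. For any
$\beta\geq1$, every solution $X$ with $\phi(X)\leq\beta\lambda$ satisfies
$g_\tau(X)\leq10\beta c^2\tau$.
\end{theorem}

\begin{proof}
Let $J=\{j\mid t_j\in X\}$ and $k=|J|$. For $j\in J$, define
\begin{equation}
A_j=(X\cap Y_j)\setminus\bigcup_{l\in J,\ l>j}Y_l\,.
\end{equation}
These subsets of $X$ are pairwise disjoint, and $t_j\in A_j$
by~\eqref{eqGreedy}. So each $A_j$ is a solution, and $\phi(A_j)\geq\lambda$.

An edge from $A_j$ to $X\setminus A_j$ either leaves $Y_j$ or enters some $Y_l$
with $l\in J$ and $l>j$. Moreover, an edge has an end in at most two of the sets
$A_j$. Hence
\begin{equation}
\sum_{j\in J}d(A_j,X\setminus A_j)\leq2\sum_{j\in J}g(Y_j)\leq2k\tau\,.
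\end{equation}
Now~\eqref{eqPieces} yields
\begin{equation}
k\lambda\leq\sum_{j\in J}\phi(A_j)\leq c\beta\lambda+2ck\tau
\leq c\beta\lambda+k\lambda/2\,,
\end{equation}
and so $k\leq2\beta c$. By~\eqref{eqCut},
$g(X)\leq c\beta\lambda\leq8\beta c^2\tau$. Therefore
$g_\tau(X)=g(X)+k\tau\leq10\beta c^2\tau$.
\end{proof}

\subsection{The algorithm}\label{ssecAlgorithm}

\begin{theorem}\label{thmTractable}
If $\Gamma$ is EDS, then $\VCSPs(\Gamma)$ is solvable in polynomial time.
\end{theorem}

\begin{proof}
Let $T$ be the set of all positive numbers of the form
$j\cdot\gamma_i(Z)/(4c)$, where $1\leq i,j\leq q$ and $Z\subseteq S_i$. The
algorithm lists the following candidates:
\begin{enumerate}
\item the connected components of $G$;
\item for each $\tau\in T$, all cuts of $G_\tau$ of weight at most $10c^2\tau$.
\end{enumerate}
Among the candidates other than $V$, it returns one that minimises $\phi$. We
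have $|T|\leq2^rq^2$, and every cut of $G_\tau$ has weight at least $\tau$. So
the running time is polynomial by Theorem~\ref{thmCuts}. Let $X$ be an optimal
solution. We show that some candidate is optimal.

If $\lambda=0$, then $g(X)=0$ by~\eqref{eqCut}, so $X$ is a union of components
of $G$. Any one of these components is a solution, and it has value $0$
by~\eqref{eqPieces}.

If $\lambda>0$, let $m$ be the largest of the $q$ values $\gamma_i(X)$, and let
$j=\lfloor\lambda/m\rfloor$. Then $1\leq j\leq q$ and $jm\leq\lambda<2jm$. Hence
$\tau=jm/(4c)$ belongs to $T$ and satisfies the hypothesis of
Theorem~\ref{thmRoot}. That theorem, with $\beta=1$, shows that $X$ is a
candidate.
\end{proof}

This completes the proof of Theorem~\ref{thmMain}.

\begin{remark}
The proof of Theorem~\ref{thmRoot} uses only~\eqref{eqCut}
and~\eqref{eqPieces}. Both hold with $c=1$ for the objective function $\phi=f+g$
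of the generalised Min-Cut problem, in which $g$ is a cut function and $f\geq0$
satisfies $f(A)+f(B)\leq f(A\cup B)$ for disjoint $A$ and $B$. Indeed,
$\sum_jf(A_j)\leq f(X)$ and $\sum_jg(A_j)\leq g(X)+\sum_jd(A_j,X\setminus A_j)$.
For $0<\lambda<\infty$ and $\tau=\lambda/4$, the proof gives
$g_\tau(X)\leq\beta\lambda+2\beta\tau=6\beta\tau$. So, for a fixed integer
$\beta$ and $n=|V|$, there are $O(n^{12\beta})$ solutions of value at most
$\beta\lambda$. The bound in~\cite[Theorem~59]{FUZ} is $n^{20\beta-15}$.
\end{remark}

\section{Conclusions}

The new tractable case of Boolean surjective VCSPs reduces to listing
near-minimum cuts of graphs, and the hard cases need only one gadget and one
reduction from coding theory. Our algorithm depends on the language only through
the two inequalities of Lemma~\ref{lmGlobal}. It would be interesting to know
whether similar inequalities lead to an equally short treatment of the
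lower-bounded problems and larger domains studied by Matl and
\v{Z}ivn\'y~\cite{MZ}.

\end{document}
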